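\documentclass[10pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{add}[thm]{Addendum}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\Sph{\mathbb{S}}
\def\A{\mathcal{A}}
\def\Ab{\bar{\mathcal{A}}}
\def\R{\mathcal{R}}
\def\V{\mathcal{V}}
\def\E{\mathcal{E}}
\def\cB{\mathcal{B}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\GW{\mathcal{GW}}
\def\gp{\mathrm{gp}}
\def\op{\mathrm{op}}
\def\pr{\mathrm{pr}}
\def\inc{\mathrm{in}}
\def\sh{\mathrm{sh}}
\def\sw{\mathrm{sw}}
\def\dom{\mathrm{dom}}
\def\Form{\mathrm{Form}}
\def\Herm{\mathrm{Herm}}
\def\CMon{\mathrm{CMon}}
\def\Iso{\mathrm{Iso}}
\def\leq{\leqslant}
\def\geq{\geqslant}
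\DeclareMathOperator*{\colim}{colim}
\newcommand{\mat}[4]{\left[\begin{matrix}#1&#2\\#3&#4\end{matrix}\right]}
\newcommand{\smat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\begin{document}
\title{Stable hermitian bundles over rig categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hermitian $K$-theory, Real $K$-theory, $2$-vector bundles, bimonoidal categories, group completion}
\subjclass[2020]{Primary 19G38, 19D23; Secondary 55R65, 19D10}

\begin{abstract}
Baas, Dundas, Richter and Rognes showed that a rig category and its ring spectrum have the same stable bundles. We prove the same for bundles carrying a hermitian form, although a form over a rig cannot be negated. For every rig category $\R$ with anti-involution, the stable moduli spaces of unimodular forms over $\R$ and over $H\R$ are equivalent, before the plus construction.

Consequently, virtual Real $2$-vector bundles are classified by the Grothendieck--Witt theory of connective Real $K$-theory, and the $LA$-theory of a point, in the sense of Weiss and Williams, is the group completion of a category of finite graphs. The proof applies to tensors of any polynomial type on any semiadditive $\infty$-category.
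\end{abstract}
\maketitle

\section{Introduction and main result}

Vector bundles account for more than one cohomology theory. Equipping them with bilinear forms leads from complex $K$-theory to real and symplectic $K$-theory, and to Atiyah's Real $K$-theory \cite{At}. One chromatic level higher there are the $2$-vector bundles of Baas, Dundas and Rognes \cite{BDR}. By the theorem of Baas, Dundas, Richter and Rognes \cite{BDRR} these give cocycles for $K(ku)$, a theory that sees $v_2$-periodic phenomena \cite{AR}. It is natural to ask which theory is defined by $2$-vector bundles with forms.

For ring spectra, hermitian $K$-theory is well developed, through the work of Burghelea and Fiedorowicz \cite{BF}, Weiss and Williams \cite{WW}, Dotto and Ogle \cite{DO}, Calm\`es et al.\ \cite{CDH1,CDH2}, and Hebestreit and Steimle \cite{HS}. For rig categories, Richter constructed an involution on $K$-theory, and recorded obstacles to defining a hermitian theory \cite[Section~4]{Ri}. In this paper we define such a theory and determine its homotopy type.

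Let $\R$ be a small topological rig category. By an \emph{anti-involution} we mean a coherent action of the group $C_2$ that preserves $\oplus$ and reverses $\otimes$. It consists of an additive functor $Y\mapsto Y^*$ and coherent isomorphisms $(Y\otimes Z)^*\cong Z^*\otimes Y^*$, $1^*\cong 1$ and $Y^{**}\cong Y$. (The last one is required to be multiplicative, which is more than is asked in \cite{Ri}.) Write $A^\dagger$ for the conjugate transpose of a matrix $A$ over $\R$. A \emph{hermitian matrix} is a square matrix $x$ with an isomorphism $\theta\colon x\cong x^\dagger$ such that $\theta^\dagger\theta$ is the given isomorphism $x\cong x^{\dagger\dagger}$. The hermitian $n\times n$-matrices form a symmetric monoidal category $\Herm_n(\R)$ under entrywise sum, and a matrix $A$ acts by $x\mapsto A^\dagger xA$.

As in \cite{BDR}, a matrix is \emph{weakly invertible} if it becomes invertible over the ring completion of $\pi_0\R$. Let $\Form(\R)$ be the homotopy orbit space for the action of the weakly invertible matrices on the weakly invertible hermitian matrices, of all sizes. It is a commutative monoid under block sum, and we put
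$$\GW(\R)=\Omega B\,\Form(\R)\,.$$

Now let $H\R$ be the ring spectrum associated with $\R$. A \emph{form} on the free module $H\R^n$ is a point in the group completion of $|\Herm_n(\R)|$. We will see that this defines a Poincar\'e structure $Q_\R$ on finite $H\R$-modules, in the sense of \cite{CDH1}. Let $\Form(H\R)$ be the moduli space of unimodular forms on finitely generated free modules. Its components are the classifying spaces of the isometry groups. A subscript $\infty$ denotes the telescope obtained by repeatedly adding all the forms in $\Form(\R)$, see Subsection~\ref{sub:tel}.

\begin{thm}\label{thm:main}
For every small topological rig category $\R$ with anti-involution, the natural map
$$\Form(\R)_\infty\longrightarrow\Form(H\R)_\infty$$
is a weak equivalence. Moreover, there are equivalences of infinite loop spaces
$$\GW(\R)\simeq\Omega B\,\Form(H\R)\simeq\Omega^\infty GW(H\R,Q_\R)\,,$$
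where $GW(H\R,Q_\R)$ is the Grothendieck--Witt spectrum \cite{CDH2} of finite $H\R$-modules.
\end{thm}

\begin{add}
The comparison of telescopes and of group completions holds with free $\R$-modules replaced by any small semiadditive $\infty$-category, and with hermitian forms replaced by tensors of any polynomial type. The precise statement is Theorem~\ref{thm:general}.
\end{add}

For the zero tensor one recovers the equivalence $|BGL(\R)|\simeq BGL(H\R)$ of \cite{BDRR}. The hermitian statement cannot be had from that one by taking homotopy fixed points, since Grothendieck--Witt theory is in general not the homotopy fixed points of $K$-theory. There are now two places where negative elements are missing, the changes of basis and the forms. The second matters already in rank one, where the integral form $\langle-1\rangle$ has no counterpart over $\N$.

Here are the main examples.

\begin{itemize}
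\item
Let $\V$ be the rig category of complex vector spaces, with complex conjugation. A hermitian matrix over $\V$ has real vector spaces on the diagonal, and conjugate complex vector spaces in opposite positions off the diagonal. We call a $2$-vector bundle with a weakly invertible form of this kind a \emph{Real $2$-vector bundle}. The forms on $ku=H\V$ make up the spectrum $ko$, with complexification as the forgetful map and realification as the transfer. We therefore write $k\mathbb R$ for $(ku,Q_\V)$. The theorem gives
$$\GW(\V)\simeq\Omega^\infty GW(k\mathbb R)\,.$$
By \cite{CDH2} there is a fiber sequence $K(ku)_{hC_2}\to GW(k\mathbb R)\to L(k\mathbb R)$, which splits after inverting $2$. So the invariant part of $K(ku)[1/2]$ is a retract of the theory of Real $2$-vector bundles with $2$ inverted. The theory is $T(2)$-locally nontrivial at every prime, because the unit of $K(ku)$ factors through it and $L_{T(2)}K(ku)\neq0$, see \cite{Y}.

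\item
Let $\E$ be the rig category of finite sets and bijections. A hermitian $n\times n$-matrix over $\E$ is a finite set $E$ with an involution and a map to $\{1,\dots,n\}$. This is a finite graph with $n$ vertices and set of half-edges $E$, where loops, multiple edges and unpaired half-edges are allowed. It is weakly invertible when its adjacency matrix has determinant $\pm1$. Matrices over $\E$ are correspondences between vertex sets, and they act on graphs by pullback. We obtain (Example~\ref{ex:graphs})
$$\GW(\E)\simeq\Omega^\infty LA^{\mathrm v}(*)\,,$$
where $LA^{\mathrm v}$ is the theory introduced in \cite{WW} for the study of homeomorphism groups of manifolds. This is the hermitian companion of the formula $A(*)\simeq\Z\times|BGL(\E)|^+$ of \cite{BDRR}.

\item
For $\R=\N$, the space $\Form(\N)$ is the nerve of an ordinary category. Its objects are the symmetric matrices with nonnegative integer entries and determinant $\pm1$, and its morphisms are the nonnegative changes of basis. The theorem says that the components of its telescope are Eilenberg--Mac\,Lane spaces for the stable orthogonal group of the integers.

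\item
If $\R$ is symmetric, the addendum applies to $d$-linear forms on free $\R$-modules, for every $d$. It also applies to categories with several generators, such as the spans of finite $G$-sets for a finite group $G$.
\end{itemize}

These results extend the comparison theorem of \cite{BDRR}. They fall short of the larger goal behind it: we do not obtain geometric cocycles for elliptic cohomology itself, nor any new case of redshift.

\subsection{The main line of the proof}

The homotopy fiber of $\Form(\R)\to\Form(H\R)$ over a form $(M,q)$ is the classifying space of a category of \emph{positive models}. A positive model is a free $\R$-module $P$, an equivalence $\phi$ from its completion to $M$, and a form over $\R$ lifting $\phi^*q$. We must show that this category becomes contractible upon stabilization. There are three steps.

The first step removes the signs from $\phi$. Write $\phi=a-b$, with $a$ and $b$ defined over $\R$. Then
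$$\mat{a-b}{0}{0}{1}\mat{1}{0}{b}{1}=\mat{1}{-1}{0}{1}\mat{a}{1}{b}{1}\,.$$
The only sign on the right is in a matrix that does not depend on $P$. So after stabilization all the modules in a finite diagram can be made to map, over $\R$, to one fixed module. The idea of this step is taken from the contraction in \cite[Section~4]{BDRR}. We arrange it as a pair of natural transformations, both pointing out of the new diagram, so that forms can be pulled back.

The second step removes the signs from the form. It rests on the identity
$$\mat{1}{i^\dagger}{0}{1}\mat{q}{0}{0}{t}\mat{1}{0}{i}{1}=\mat{q+i^\dagger ti}{i^\dagger t}{ti}{t}\,,$$
which converts block sum with $t$ into entrywise sum with $i^\dagger ti$. Stabilization thus performs the group completion of the monoid of forms. Together with the group completion theorem, this shows that the stable fiber is acyclic.

The third step concerns the fundamental group of the stable fiber, which is normally generated by commutators of automorphisms of forms. These die after stabilization, because the matrix $\smat{1}{0}{1+1}{1}$ has a symmetry that moves such an automorphism from one summand to another.

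\subsection{Plan}

Section~\ref{sec:forms} introduces tensors on semiadditive $\infty$-categories, states the general theorem and derives Theorem~\ref{thm:main} from it. Section~\ref{sec:models} identifies the homotopy fibers. The three steps are carried out in Section~\ref{sec:contract}.

We work with $\infty$-categories as in \cite{HTT,HA}, so all fibers, pullbacks and colimits are meant in the homotopy invariant sense. The classifying space of $\mathcal C$ is $|\mathcal C|$, and its maximal subgroupoid is $\mathcal C^\simeq$. A functor is a weak equivalence if it induces one on classifying spaces. We write $\CMon$ for the $\infty$-category of commutative monoids in spaces, and $H^\gp$ for the group completion of $H$.

\section{Weakly invertible maps and forms}\label{sec:forms}

Throughout, $\A$ is a small semiadditive $\infty$-category. Its mapping spaces $\A(P,T)$ are commutative monoids.

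\subsection{The additive completion}

The \emph{shear} of a map $f\colon P\to T$ is
$$\sh(f)=\mat{1}{0}{f}{1}\colon P\oplus T\longrightarrow P\oplus T\,.$$
Let $\Ab$ be the localization of $\A$ at all shears. It has the same objects as $\A$. The following lemma is standard in spirit, compare \cite[Sections~1 and~2]{GGN}.

\begin{lem}\label{lem:completion}
The $\infty$-category $\Ab$ is additive, the functor $\A\to\Ab$ preserves finite sums, and $\A(P,T)\to\Ab(P,T)$ is a group completion.
\end{lem}

\begin{proof}
The sum of a shear and an identity is equivalent to a shear, so $\oplus$ descends to $\Ab$. So do the units and counits that make $\oplus$ both left and right adjoint to the diagonal, and those that make $0$ both initial and terminal. Hence $\Ab$ is semiadditive and the functor preserves finite sums.

A product preserving presheaf on $\A$ takes values in $\CMon$, and sends $\sh(f)$ to $(y,z)\mapsto(y+f^*z,z)$. It inverts all shears if and only if its values are grouplike. Thus the product preserving presheaves on $\Ab$ are the grouplike ones on $\A$. Their inclusion has objectwise group completion as its left adjoint, since group completion preserves finite products. By the Yoneda lemma this left adjoint takes $\A(-,T)$ to $\Ab(-,T)$.
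\end{proof}

\begin{defn}
A map in $\A$ is \emph{weakly invertible} if it is invertible in $\Ab$. The subcategory of weakly invertible maps is denoted $w\A$.
\end{defn}

\begin{ex}\label{ex:free}
For a rig category $\R$, let $\A$ have objects $\R^n$ for $n\geq0$, and the classifying spaces of the categories of matrices over $\R$ as mapping spaces. The additive $\infty$-category $\Ab$ is generated under sums by one object, so it consists of the finitely generated free modules over a connective ring spectrum. This is our model for $H\R$. Its underlying spectrum is the $K$-theory of $(\R,\oplus)$, and the maps in $w\A$ are the weakly invertible matrices.
\end{ex}

\subsection{Tensors}

For a functor $F\colon\A^\op\to\CMon$, let $B(P,P')$ be the fiber over $0$ of the restriction map $F(P\oplus P')\to F(P)\times F(P')$.

\begin{defn}
The functor $F$ is a \emph{tensor type} if the following hold.
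\begin{enumerate}
\item[(T1)] $F(0)\simeq0$, and the map
$$F(P)\times F(P')\times B(P,P')\to F(P\oplus P')\,,\qquad(x,x',b)\mapsto\pr_1^*x+\pr_2^*x'+b\,,$$
is an equivalence for all $P$ and $P'$.
\item[(T2)] The functor $P\mapsto F(P)^\gp$ inverts shears.
\end{enumerate}
By (T2), $F^\gp$ descends to a functor $\bar F$ on $\Ab^\op$. The image of $x\in F(P)$ in $\bar F(P)$ is written $\bar x$.
\end{defn}

Under the decomposition in (T1), the projections to $F(P)$ and $F(P')$ are the restriction maps. Condition (T2) is automatic for polynomial functors.

\begin{lem}\label{lem:poly}
Suppose that there is a $d$ such that all the functions
$$\pi_0\A(P,P)\to\mathrm{End}(\pi_kF(P)^\gp)\,,\qquad f\mapsto f^*\,,$$
have vanishing $(d+1)$-fold differences. Then {\rm(T2)} holds.
\end{lem}

\begin{proof}
A shear has the form $s=1+\nu$ with $s^j=1+j\nu$. On homotopy groups we get
$$(s^*-1)^{d+1}=\sum_j(-1)^{d+1-j}\binom{d+1}{j}(1+j\nu)^*=0\,,$$
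so $s^*$ is invertible.
\end{proof}

For example, if $\R$ is symmetric then the functor of $d$-linear forms, with $F(\R^n)=|\R|^{n^d}$ and $d\geq1$, is a tensor type.

Given a tensor type $F$, we form the two moduli spaces
$$X=\colim_{P\in(w\A)^\op}F(P)\,,\qquad\bar X=\colim_{M\in(\Ab^\simeq)^\op}\bar F(M)\,.$$
The \emph{block sum} $x\oplus x'=\pr_1^*x+\pr_2^*x'$ makes $F$ and $\bar F$ lax symmetric monoidal \cite[Section~2.4.3]{HA}. Hence $X\to\bar X$ is a map of commutative monoids. We single out the tensors that are to count as nondegenerate as follows.

\begin{defn}
Let $\Sigma\subset\pi_0\bar X$ be a submonoid, and let $X_\Sigma\subset X$ and $\bar X_\Sigma\subset\bar X$ be its preimages. Their points are called \emph{admissible}. We say that $\Sigma$ is \emph{ample} if for every $M\in\A$ and $c\in F(M)$ there are $T'\in\A$ and $t\in F(M\oplus T')$ such that $t$ restricts to $c$ and $(M\oplus T',t)$ is admissible.
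\end{defn}

The whole of $\pi_0\bar X$ is always ample.

\subsection{Telescopes and the general theorem}\label{sub:tel}

Let $H$ be a commutative monoid. Choose a family $(h_i)_{i\in I}$ of points in which every component of $H$ is represented infinitely often. If $H$ acts on a space $Z$, the \emph{telescope} $Z_\infty$ is the filtered colimit, over the finite subsets $J\subset I$, of copies of $Z$. The map associated with $J\subset J'$ adds the $h_i$ with $i\in J'\setminus J$.

A map of commutative monoids $H\to H'$ is \emph{cofinal} if every element of $\pi_0H'$ is a summand of an element in the image. We use the group completion theorem \cite{MS} in the form proved by Randal-Williams \cite{RW}, see also \cite{MP}.

\begin{thm}[Group completion]\label{thm:gc}
If $H\to H'$ is cofinal, then the map $H'_\infty\to(H'^\gp)_\infty\simeq H'^\gp$ has acyclic homotopy fibers.
\end{thm}

The references treat sequential telescopes and monoids with countably many components. The general case follows on passing to the filtered colimit over countable subfamilies of $(h_i)$ and unions of countably many components of $H'$.

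\begin{thm}\label{thm:general}
Let $F$ be a tensor type on $\A$ and let $\Sigma$ be ample. Then $X_\Sigma\to\bar X_\Sigma$ is cofinal, and the map of telescopes $(X_\Sigma)_\infty\to(\bar X_\Sigma)_\infty$ for the action of $X_\Sigma$ is a weak equivalence. Moreover, $X_\Sigma^\gp\to\bar X_\Sigma^\gp$ is an equivalence.
\end{thm}

\subsection{Hermitian forms}

Call $F$ \emph{hermitian} if it satisfies (T1) and there is a natural equivalence $B(P,P')\simeq\A(P,DP')$, for a functor $D\colon\A^\op\to\A$ such that the map $\eta\colon P\to DDP$ given by the symmetry of $B$ is an equivalence.

For $x\in F(P)$, let $x^\sharp\in B(P,P)\simeq\A(P,DP)$ be the $B$-component of $\nabla^*x$, where $\nabla\colon P\oplus P\to P$ is the fold map. This extends to a natural map $\bar F(P)\to\Ab(P,DP)$. We call $q\in\bar F(P)$ \emph{unimodular} if $q^\sharp$ is invertible.

\begin{lem}\label{lem:herm}
A hermitian functor is a tensor type, and the unimodular forms make up an ample submonoid.
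\end{lem}

\begin{proof}
Since $f+g=\nabla\circ(f,g)$, condition (T1) shows that $(f+g)^*-f^*-g^*$ acts on $\pi_kF(P)^\gp$ by an operator that is additive in each of $f$ and $g$. So Lemma~\ref{lem:poly} applies with $d=2$.

Unimodular forms are closed under block sum. Given $c\in F(M)$, consider the metabolic form $t=\pr_1^*c+\eta$ on $M\oplus DM$, where $\eta$ is regarded as a point of $B(M,DM)$. It restricts to $c$, and $t^\sharp=\smat{c^\sharp}{1}{\eta}{0}$ is invertible in $\Ab$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:general}]
Take $\A$ as in Example~\ref{ex:free} and $F(\R^n)=|\Herm_n(\R)|$. Cutting a hermitian matrix into blocks gives an equivalence
$$\Herm_{m+n}(\R)\simeq\Herm_m(\R)\times\Herm_n(\R)\times M_{m\times n}(\R)\,.$$
So $F$ is hermitian, with $D$ given by $\dagger$. For $\Sigma$ the unimodular forms we have $X_\Sigma=\Form(\R)$ and $\bar X_\Sigma=\Form(H\R)$. Lemma~\ref{lem:herm} and Theorem~\ref{thm:general} give all the claims except the last equivalence.

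The functor $\bar F$ takes free modules to connective spectra, is reduced, and has biadditive cross effect $\Ab(-,D-)$. By \cite[Section~2]{BGMN} such a functor extends uniquely to a quadratic functor $Q_\R$ on finite $H\R$-modules. Its cross effect is represented by the exact extension of $D$, so $Q_\R$ is a Poincar\'e structure.

We now apply the weight theorem of Hebestreit and Steimle \cite[Section~1.2]{HS}. It concerns a Poincar\'e $\infty$-category with an exhaustive weight structure, such that the duality preserves the heart and the quadratic functor is connective on the heart. It states that $\Omega^\infty GW$ is then the group completion of the space of unimodular forms on objects of the heart. In our case the heart consists of the stably free modules. Adding a hyperbolic form makes the underlying module free, so $\Form(H\R)$ has the same telescope, and hence the same group completion.
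\end{proof}

\begin{ex}\label{ex:graphs}
For $\R=\E$ we have $H\E=\Sph$, and $\Herm_1(\E)$ is the groupoid of finite $C_2$-sets. The one-point set $\langle1\rangle$ determines a map $Q^{\mathrm u}\to Q_\E$ from the universal Poincar\'e structure on finite spectra \cite[Section~4.1]{CDH1}. This map is an equivalence on bilinear parts, since $\langle1\rangle$ is unimodular. The linear part of $Q_\E$ at $\Sph$ is the cofiber of $\Sph_{hC_2}\to Q_\E(\Sph)$, which is the map from the $K$-theory of free $C_2$-sets to that of all finite $C_2$-sets. The cofiber is $\Sph$, generated by $\langle1\rangle$, just as for $Q^{\mathrm u}$. Hence $Q_\E\simeq Q^{\mathrm u}$. The Grothendieck--Witt spectrum of $Q^{\mathrm u}$ is $LA^{\mathrm v}(*)$, see \cite{CDH2} and \cite[Section~1.2]{HS}.
\end{ex}

\section{The category of positive models}\label{sec:models}

From now on we fix a tensor type $F$ and an ample submonoid $\Sigma$. For $q\in\bar F(P)$, let $\Phi(P,q)$ be the fiber of $F(P)\to\bar F(P)$ over $q$.

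\begin{defn}
For $M\in\A$, let $\cP(M)=w\A\times_{\Ab^\simeq}(\Ab^\simeq)_{/M}$. Its objects are the pairs $(P,\phi)$, with $\phi\colon P\to M$ an equivalence in $\Ab$. For $q\in\bar F(M)$, let
$$\cP(M,q)\longrightarrow\cP(M)$$
be the right fibration with fiber $\Phi(P,\phi^*q)$ over $(P,\phi)$. The objects $(P,\phi,x)$ of $\cP(M,q)$ are the \emph{positive models} of $(M,q)$.
\end{defn}

The space $|\cP(M)|$ corresponds to the one-sided bar construction used in \cite{BDRR}.

\begin{lem}\label{lem:fiber}
The fiber of $X\to\bar X$ over $(M,q)$ is $|\cP(M,q)|$.
\end{lem}

\begin{proof}
The space $\bar F(P)$ is the fiber of $\bar X\to\Ab^\simeq$ over $P$. So the fiber of $\bar F(P)\to\bar X$ over $(M,q)$ is the space $\Iso(P,M)$ of equivalences in $\Ab$, and it maps to $\bar F(P)$ by $\phi\mapsto\phi^*q$. Colimits of spaces commute with pullback, so the fiber in question is
$$\colim_{P\in(w\A)^\op}\Iso(P,M)\times_{\bar F(P)}F(P)\simeq|\cP(M,q)|\,.\qedhere$$
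\end{proof}

Adding a point $(T,t)$ of $X$ induces on fibers the \emph{stabilization}
$$\sigma_t\colon\cP(M,q)\to\cP(M\oplus T,q\oplus\bar t)\,,\qquad(P,\phi,x)\mapsto(P\oplus T,\phi\oplus1,x\oplus t)\,.$$
We call it admissible if $(T,t)$ is. A composite of admissible stabilizations is again one. An automorphism $\kappa$ of $M$ in $\Ab$ induces an equivalence $\kappa_*\colon\cP(M,\kappa^*q)\to\cP(M,q)$ over $X$, and $\sigma_t\kappa_*\simeq(\kappa\oplus1)_*\sigma_t$.

In the next statement, reduced homology includes degree $-1$, where it detects the empty space.

\begin{prop}\label{prop:key}
Let $(M,q)$ be admissible.
\begin{enumerate}
\item Every class in $\tilde H_*(|\cP(M,q)|;\Z)$ is killed by some admissible stabilization.
\item Every loop in $|\cP(M,q)|$ becomes null-homotopic in $X$ after some admissible stabilization.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:general}, assuming Proposition~\ref{prop:key}]
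Part (1) in degree $-1$ shows that $X_\Sigma\to\bar X_\Sigma$ is cofinal.

Let $W$ be a fiber of the map of telescopes. By Lemma~\ref{lem:fiber} it is a filtered colimit of spaces $|\cP(M,q)|$, and from any stage every admissible stabilization is available. So $W$ is acyclic by (1). By (2) the map $\pi_1W\to\pi_1(X_\Sigma)_\infty$ is trivial. Hence $\pi_1W$ is a quotient of $\pi_2(\bar X_\Sigma)_\infty$, and is abelian. An acyclic space with abelian fundamental group is contractible, so the map of telescopes is a weak equivalence.

By Theorem~\ref{thm:gc}, the map $X_\Sigma^\gp\to\bar X_\Sigma^\gp$ is now a homology equivalence of infinite loop spaces, and therefore an equivalence.
\end{proof}

\section{Contracting the category of positive models}\label{sec:contract}

\subsection{Dominant maps}

A map $u\colon P\to M$ in $\A$ is \emph{dominant} if $vu\simeq1+e$ for some $v\colon M\to P$ and $e\colon P\to P$. This notion lets us do without cancellation hypotheses.

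\begin{lem}\label{lem:dom}
\begin{enumerate}
\item Shears and inclusions of summands are dominant. Composites and direct sums of dominant maps are dominant. If $u$ is dominant then so is $u+u'$, and if $gu$ is dominant then so is $u$.
\item If $b\colon P\to M$ is dominant, then so is $[\,b\ \ 1\,]\colon P\oplus M\to M$.
\item If $u\colon P\to M$ is dominant, then $u^*\colon F(M)\to F(P)$ is cofinal.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows directly from the definition. For (2), let $vb\simeq1+e$ and compose with $(v,1)\colon M\to P\oplus M$. The result is $\smat{1+e}{v}{b}{1}$, which has the identity as a summand.

For (3), let $vu\simeq1+e$ and $z\in F(P)$. By (T1), $\pr_1^*z$ is a summand of $\nabla^*z$. Pulling back along $(1,e)\colon P\to P\oplus P$ shows that $z$ is a summand of $(1+e)^*z\simeq u^*v^*z$.
\end{proof}

Let $\cJ(M)\subset(w\A)_{/M}$ be the full subcategory on the dominant maps. It contains the terminal object, so $|\cJ(M)|$ is contractible. Put
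$$\cP^+(M,q)=\cJ(M)\times_{\cP(M)}\cP(M,q)\,,$$
and let $j\colon\cP^+(M,q)\to\cP(M,q)$ be the projection. An object of $\cP^+(M,q)$ is a pair $(u,x)$, where $u\colon P\to M$ is a dominant weakly invertible map in $\A$ and $x\in\Phi(P,u^*q)$.

\subsection{A category of formal differences}

Fix $M\in\A$. Let $\cB\subset\A_{M/}$ be the full subcategory on the maps $M\to L$ that are equivalent to the inclusion of a summand $M\to P\oplus M$. Such a map has a cofiber $\rho\colon L\to L/M$, namely the projection to $P$. A morphism from $P\oplus M$ to $P'\oplus M$ in $\cB$ is a matrix $\smat{f}{0}{h}{1}$, so the mapping space is $\A(P,P')\times\A(P,M)$. It follows that $L\mapsto L/M$ is a cartesian fibration $\cB\to\A$, with cartesian lifts $f\oplus1$. Its fiber over $P$ has one object, with endomorphism monoid $\A(P,M)$.

Let $\cT$ be the $\infty$-category of factorizations
$$M\longrightarrow L\overset{u}{\longrightarrow}M\oplus M$$
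of the diagonal, with $M\to L$ in $\cB$. It is a right fibration over $\cB$, hence a cartesian fibration over $\A$. In coordinates, an object is a triple $(P,a,b)$ with $a,b\colon P\to M$ and
$$u=\mat{a}{1}{b}{1}\colon P\oplus M\longrightarrow M\oplus M\,.$$
The fiber $\cT_P$ over $P$ is the translation category for the diagonal action of $H=\A(P,M)$ on $H\times H$, with arrows $(a+h,b+h)\to(a,b)$. Up to variance, this is the variant of the Grayson--Quillen model \cite{G} used in \cite[Section~4.1]{BDRR}.

In $\Ab$ the diagonal has cofiber $[\,1\ \ {-1}\,]\colon M\oplus M\to M$. The functor $\A\to\Ab$ preserves the cofibers $\rho$, so $u$ induces a natural map $\phi\colon L/M\to M$ in $\Ab$. In coordinates, $\phi=a-b$. This defines a functor
$$\delta\colon\cT\longrightarrow\A\times_{\Ab}\Ab_{/M}\,.$$
Put $v=(\rho,\pr_2u)\colon L\to L/M\oplus M$, which in coordinates is the shear $\sh(b)$. By construction there is a natural homotopy in $\Ab$
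\begin{equation}\label{eq:kappa}
(\phi\oplus1)\,v\simeq\kappa\,u\,,\qquad\text{where }\kappa=\mat{1}{-1}{0}{1}\,.
\end{equation}

\begin{lem}\label{lem:delta}
The functor $\delta$ is a cartesian fibration with weakly contractible fibers.
\end{lem}

\begin{proof}
It is a map over $\A$ from a cartesian fibration to a right fibration, and so is a cartesian fibration. It remains to see that $|\cT_P|\to\Ab(P,M)=H^\gp$ is an equivalence.

The space $|\cT_P|=(H\times H)_{hH}$ is the cofiber in $\CMon$ of the diagonal of $H$. It is grouplike, since $(b,a)$ is inverse to $(a,b)$. So it maps by an equivalence to its group completion $(H^\gp\times H^\gp)_{hH^\gp}$. By naturality along $\A\to\Ab$, the map $\delta$ factors through this space. The inclusion of $H^\gp\times0$ into it is an equivalence, and $\delta$ restricts to the identity there.
\end{proof}

Let $\cP'(M,q)\subset\cP(M,q)$ be the full subcategory on those $(P,\phi,x)$ for which there exists some dominant map $P\to M$. Let $\cL\to\cP'(M,q)$ be the pullback of $\delta$, and let $\cL^\dom\subset\cL$ be the full subcategory on the objects for which $b$ is dominant.

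\begin{lem}\label{lem:resolution}
The projection $\pi\colon\cL^\dom\to\cP'(M,q)$ is a weak equivalence.
\end{lem}

\begin{proof}
Let $o=(P,\phi,x)$, and let $y$ be an object of the fiber $\cL_o$, with coordinates $(a,b)$. The slice $(\cL_o)_{/y}$ is the translation category of $H=\A(P,M)$ acting on itself. Its full subcategory $(\cL_o^\dom)_{/y}$ is the translation category of $H$ acting on
$$H_b=\{h\in H\mid b+h\text{ is dominant}\}\,.$$
Choose a dominant $g\in H$. Adding $g$ defines an $H$-map $H\to H_b$, and the composite
$$(H_b)_{hH}\longrightarrow H_{hH}\longrightarrow(H_b)_{hH}$$
is homotopic to the identity because $H$ is commutative. The middle term is contractible, so $(\cL_o^\dom)_{/y}$ is weakly contractible. Quillen's Theorem~A and Lemma~\ref{lem:delta} give $|\cL_o^\dom|\simeq|\cL_o|\simeq*$.

Now represent $\cL\to\cP'(M,q)$ by a cartesian fibration of simplicial sets. Consider a simplex $\Delta^n\to\cP'(M,q)$ with initial vertex $o$, and let $\cL^\dom_{\Delta^n}$ be the pullback of $\cL^\dom$. For an object $y$ of this pullback, choose a cartesian arrow $y_0\to y$ in $\cL$ with $y_0\in\cL_o$. The slice of $\cL_o^\dom\to\cL^\dom_{\Delta^n}$ over $y$ is equivalent to $(\cL_o^\dom)_{/y_0}$, which is weakly contractible. By Theorem~A again, $|\cL^\dom_{\Delta^n}|\simeq|\cL_o^\dom|\simeq*$. A map of simplicial sets whose pullback to every simplex is weakly contractible is a weak equivalence.
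\end{proof}

\subsection{Removing the signs from the comparison map}

\begin{lem}\label{lem:step1}
Let $K$ be a finite complex and $k\colon K\to|\cP(M,q)|$ a map. After an admissible stabilization, $k$ factors up to homotopy through
$$|\cP^+(N,r)|\overset{j}{\longrightarrow}|\cP(N,r)|$$
followed by an equivalence induced by an automorphism of $N$ in $\Ab$. Here $N$ is the stabilized object, and $r$ is the pullback of the stabilized tensor along that automorphism.
\end{lem}

\begin{proof}
The image of $k$ lies in a finite subcomplex. Let $P_1,\dots,P_m$ be the objects of $\A$ underlying its vertices. By ampleness there is an admissible $(T,t_0)$ such that each $P_l$ is a summand of $T$. By Lemma~\ref{lem:dom}, each $P_l\oplus T$ admits a dominant map to $M\oplus T$. After applying $\sigma_{t_0}$ and changing notation, we may therefore assume that $k$ lands in $|\cP'(M,q)|$. By Lemma~\ref{lem:resolution} it then lifts, up to homotopy, to $|\cL^\dom|$.

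Use ampleness again to choose an admissible $(M\oplus T',t)$. Put $N=M\oplus M\oplus T'$ and $r=(\kappa\oplus1)^*(q\oplus\bar t)$. On $\cL^\dom$ the map $u$ is weakly invertible by \eqref{eq:kappa}. It is dominant by Lemma~\ref{lem:dom}, since $\pr_2u=[\,b\ \ 1\,]$ is. So $u\oplus1$ defines a functor $\cL^\dom\to\cJ(N)$, and \eqref{eq:kappa} gives natural transformations
$$(L/M\oplus M\oplus T',\,\phi\oplus1\oplus1)\overset{v\oplus1}{\longleftarrow}(L\oplus T',\,\kappa u\oplus1)\overset{u\oplus1}{\longrightarrow}(N,\,\kappa\oplus1)$$
of functors $\cL^\dom\to\cP(N)$.

The left hand functor is lifted to $\cP(N,q\oplus\bar t)$ by $\sigma_t\pi$. Since $\cP(N,q\oplus\bar t)\to\cP(N)$ is a right fibration, the middle functor has a lift $G$ with a natural transformation $G\to\sigma_t\pi$. Under the equivalence $(\kappa\oplus1)_*$, the functor $G$ corresponds to a lift to $\cP(N,r)$ of the composite $\cL^\dom\to\cJ(N)\to\cP(N)$. Such a lift is a functor to the pullback $\cP^+(N,r)$.
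\end{proof}

\subsection{Removing the signs from the tensor}

The point of passing to $\cP^+(M,q)$ is that a tensor $c\in F(M)$ can be pulled back to all its objects at once. This gives a functor
$$\alpha_c\colon\cP^+(M,q)\to\cP^+(M,q+\bar c)\,,\qquad(u,x)\mapsto(u,x+u^*c)\,.$$

Call a loop in $|\cP^+(M,q)|$ or $|\cP(M,q)|$ a \emph{vertical commutator} if it is the commutator of two loops in a single fiber $\Phi(P,\phi^*q)$. Call a loop \emph{special} if it is homotopic to a product of conjugates of vertical commutators.

\begin{lem}\label{lem:telescope}
Every class in $\tilde H_*(|\cP^+(M,q)|;\Z)$ is killed by some $\alpha_c$. Every loop in $|\cP^+(M,q)|$ is made special by some $\alpha_c$.
\end{lem}

\begin{proof}
Choose a family $(c_i)$ in $F(M)$ as in Subsection~\ref{sub:tel}, and write $c_J$ for its finite sums. Interchanging colimits gives
$$Z:=\colim_J|\cP^+(M,q+\bar c_J)|\simeq\colim_{u\in\cJ(M)^\op}\Phi_u\,,\qquad\Phi_u=\colim_J\Phi(P,u^*(q+\bar c_J))\,.$$
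The space $\Phi_u$ is a fiber of $F(P)_\infty\to\bar F(P)$, where $F(M)$ acts on $F(P)$ through $u^*$. It is acyclic by Lemma~\ref{lem:dom}(3) and Theorem~\ref{thm:gc}. Hence $Z$ has the homology of $|\cJ(M)|\simeq*$. This proves the first claim.

The spaces $\Phi_u$ are connected, so a covering of $Z$ that is trivial over all of them is pulled back from $|\cJ(M)|$, and is trivial. Thus $\pi_1Z$ is normally generated by the groups $\pi_1\Phi_u$. These are perfect, so every loop in $Z$ is a product of conjugates of commutators taken in the $\Phi_u$. The finitely many loops, paths and homotopies involved are defined at a finite stage $J$.
\end{proof}

\begin{lem}\label{lem:step2}
Let $i\colon M\to T$ be a map in $\A$, let $t\in F(T)$, and put $c=i^*t$. Then
$$\sigma_tj\colon\cP^+(M,q)\longrightarrow\cP(M\oplus T,q\oplus\bar t)$$
is homotopic on classifying spaces to a composite $\Theta\alpha_c$, for a functor $\Theta$ that preserves special loops.
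\end{lem}

\begin{proof}
Define
$$\varepsilon\colon\cP^+(M,q)\to\cP^+(M\oplus T,\pr_1^*q)\,,\qquad(u,x)\mapsto(u\oplus1,\pr_1^*x)\,.$$
Then $\sigma_tj\simeq j\,\alpha_{\pr_2^*t}\,\varepsilon$.

Let $s=\sh(i)$. It is dominant and weakly invertible, so composition with $s$ defines functors $s_*\colon\cP^+(M\oplus T,s^*r)\to\cP^+(M\oplus T,r)$. They satisfy $\alpha_zs_*\simeq s_*\alpha_{s^*z}$. As $\pr_1s=\pr_1$, the functors $s_*\varepsilon$ and $\varepsilon$ have the same target.

There is a natural transformation $s_*\varepsilon\to\varepsilon$. Indeed, $u\oplus1$ is the pullback of $u\colon P\to M$ along $\pr_1\colon M\oplus T\to M$. Since $\pr_1s(u\oplus1)=u\,\pr_1$, the universal property of this pullback provides a natural factorization
$$s\,(u\oplus1)\simeq(u\oplus1)\,\sh(iu)\,.$$
The map $\sh(iu)$ is weakly invertible and commutes with the projections to $P$. So it pulls $\pr_1^*x$ back to $\pr_1^*x$, compatibly with the identifications in $\bar F$.

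The tensor $s^*\pr_2^*t$ restricts to $c$ on $M$. By (T1) we may write $s^*\pr_2^*t\simeq\pr_1^*c+e$, with $e\in F(M\oplus T)$. On classifying spaces we now have
$$\alpha_{\pr_2^*t}\,\varepsilon\;\simeq\;\alpha_{\pr_2^*t}\,s_*\,\varepsilon\;\simeq\;s_*\,\alpha_e\,\alpha_{\pr_1^*c}\,\varepsilon\;\simeq\;s_*\,\alpha_e\,\varepsilon\,\alpha_c\,.$$
Take $\Theta=j\,s_*\,\alpha_e\,\varepsilon$. It covers a functor $\cJ(M)\to\cP(M\oplus T)$, so it takes fibers to fibers and preserves special loops.
\end{proof}

\subsection{Commutators}

\begin{lem}\label{lem:step3}
Let $x\in F(P)$ and $G=\pi_1(F(P),x)$. The composite
$$F(P)\longrightarrow X\xrightarrow{\ \oplus(P,x)\ }X$$
kills the commutator subgroup of $G$.
\end{lem}

\begin{proof}
Let $\Delta\colon P\to P\oplus P$ be the diagonal, let $\sw$ be the swap of $P\oplus P$, and put $2=\nabla\Delta\in\A(P,P)$. The homotopies $\nabla\,\sw\simeq\nabla$ and $\sw\,\Delta\simeq\Delta$ combine to a loop $\tau$ in $\A(P,P)$, based at $2$.

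Put $y=\sh(2)^*\pr_2^*x$. Since $\sh(2)$ is weakly invertible, the composite in the statement is homotopic to
$$F(P)\xrightarrow{\ \pr_1^*(-)+y\ }F(P\oplus P)\longrightarrow X\,.$$
By (T1) we have
$$\pi_1(F(P\oplus P),\pr_1^*x+y)=\Gamma\times\Gamma'\,,\qquad\Gamma=\pi_1(F(P),x+2^*x)\,,$$
where the projection to $\Gamma$ is restriction to the first summand. Let $U\subset\Gamma\times\Gamma'$ be the kernel of the homomorphism to $\pi_1X$. The group $G$ maps into $\Gamma\times1$, through the summand $x$ of $x+2^*x$. We must show that its image in $\Gamma/(\Gamma\cap U)$ is abelian.

The map $w\A(P\oplus P,P\oplus P)\to X$ sending $f$ to $f^*(x\oplus x)$ is null-homotopic, by the definition of $X$ as a colimit. So the loop $\sh(\tau)^*(x\oplus x)$ lies in $U$. Its component in $\Gamma$ is $\tau'=x+\tau^*x$. Since $U$ is normal, it contains $([g,\tau'],1)$ for every $g\in\Gamma$. Thus $\tau'$ is central in $\Gamma/(\Gamma\cap U)$.

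By (T1), $\nabla^*x\simeq\pr_1^*x+\pr_2^*x+b$ with $b\in B(P,P)$, and
$$\pi_1(F(P\oplus P),\nabla^*x)=G\times G\times\pi_1(B(P,P),b)\,.$$
Consequently $x+2^*x\simeq x+x+x+\Delta^*b$. The three copies of $x$ give three pairwise commuting subgroups $G_0,G_1,G_2$ of $\Gamma$, and $G_0$ is the image of $G$ under consideration.

The swap, together with the homotopy $\nabla\,\sw\simeq\nabla$, induces an automorphism of $\pi_1(F(P\oplus P),\nabla^*x)$ that interchanges the two factors $G$. After applying $\Delta^*$, this automorphism becomes conjugation by $\tau^*x$. Hence $\tau'$ conjugates $G_1$ onto $G_2$. These two commuting subgroups therefore have the same image in $\Gamma/(\Gamma\cap U)$, and that image is abelian. Finally, $G_0$ is conjugate to $G_1$ in $\Gamma$, by the loop that interchanges the first two summands $x$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
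A reduced homology class or a loop in $|\cP(M,q)|$ is carried by a finite complex, possibly empty. By Lemma~\ref{lem:step1} we may replace $(M,q)$ by another admissible pair and assume that the class or loop comes from $|\cP^+(M,q)|$.

By Lemma~\ref{lem:telescope} there is a $c\in F(M)$ such that $\alpha_c$ kills the class, or makes the loop special. By ampleness there are an admissible $(T,t)$ and a map $i\colon M\to T$ with $i^*t\simeq c$. By Lemma~\ref{lem:step2}, the stabilization $\sigma_t$ then kills the class, or makes the loop special. This proves (1).

The image in $X$ of the special loop is a product of conjugates of finitely many commutators, taken in groups $\pi_1(F(P_l),x_l)$. Each $(P_l,x_l)$ underlies a positive model of an admissible pair, and so is admissible. By Lemma~\ref{lem:step3}, stabilization by the block sum of the $(P_l,x_l)$ kills all these commutators. This proves (2).
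\end{proof}

Theorem~\ref{thm:general}, and with it Theorem~\ref{thm:main}, is now established.

\end{document}
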